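\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Complex subvarieties of CR singular images: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of the theorem of Lebl, Minor, Shroff,
Son, and Zhang on how the CR singular set of a CR singular image meets the
complex varieties and analytic discs lying in the image. The singular set
is the zero set of one function that is holomorphic along every disc, and
the theorem follows by polarization and the argument principle. The proof
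also improves the dimension estimate: a single $j$-dimensional complex
manifold through a CR singular point forces the singular set to have real
dimension at least $2j$, and this is sharp.
\end{abstract}

\maketitle


\section{Introduction} \label{section:intro}

Let $M \subset \C^n$ be a real-analytic submanifold, and let
$T_p^cM = T_pM \cap iT_pM$ be its complex tangent space at $p$. The points
near which $\dim_\C T_p^cM$ is not constant form the \emph{CR singular set}
$S$ of $M$. The study of such points goes back to Bishop~\cite{Bishop};
see also Moser and Webster~\cite{MW}. Ebenfelt and Rothschild~\cite{ER}
noticed that they can appear when a generic submanifold $N \subset \C^n$ is
carried diffeomorphically onto $M$ by a holomorphic map $F$. When this
happens and $M$ is generic somewhere, $M$ is called a \emph{CR singular
image}.

Lebl, Minor, Shroff, Son, and Zhang~\cite{LMSSZ} asked what $S$ can look
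like for such an image. Their main result on this question,
\cite[Theorem~4.1]{LMSSZ}, says the following.
\begin{enumerate}[(i)]
\item If $S$ meets a $j$-dimensional complex variety in $M$, the
intersection is a complex variety of dimension $j-1$ or $j$.
\item If an analytic disc in $M$ is centered on $S$ and does not lie in
$S$, then $S$ meets all nearby members of any continuous one-parameter
family of analytic discs in $M$ starting from it.
\item If $S$ meets a member of a continuous one-parameter family of
$j$-dimensional complex manifolds in $M$, then $\dim_\R S \geq 2j-1$.
\end{enumerate}
The only proof we know of is the original one. It obtains (i) by moving the
variety to $N$ and the intersection back to $M$, each time using a theorem
of Diederich and Forn{\ae}ss~\cite{DF} to see that the resulting
real-analytic set is complex. For (ii), it first produces a CR function
with no holomorphic extension, and then reaches a contradiction through the
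Kontinuit\"atssatz.

In Section~\ref{section:discs} we prove the theorem with none of these
three tools. We move no sets between $N$ and $M$, only the Jacobian
determinant of $F$. It becomes a function $h$ on $M$ that vanishes exactly
on $S$ and is holomorphic along every complex manifold in $M$. Freezing
$\bar z$ in the power series of $h$ gives (i), and the winding number of $h$
gives (ii). The second argument needs only the initial disc to be
holomorphic. We may therefore translate one disc in a real coordinate chart
of $M$, which gives (iii) with no family and with $2j$ in place of $2j-1$.

The ingredients have earlier sources. The description of $S$ by the
Jacobian is in \cite{ER} and \cite[Lemma~4.2]{LMSSZ}. Our
Lemma~\ref{lemma:holo} is a close variant of the observation, made for
another purpose in the proof of \cite[Theorem~7.1]{LMSSZ}, that $h^2$
satisfies the pointwise CR equations; its last step is the trivial $C^1$
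case of Rad\'o's theorem. The polarization argument is the one that places
a complex subvariety of a real-analytic set inside a Segre variety (see
\cite{DF} and \cite[Section~3]{GL}), and what it proves here is the easy,
real-analytic case of a theorem of Malgrange~\cite{Malgrange} on smooth
weakly holomorphic functions. Lebl, Noell, and Ravisankar~\cite{LNR} apply
Rouch\'e's theorem to the Jacobian along discs attached to $N$, to show that
certain CR singularities survive perturbations of $F$. We do not assume any
of these results.

In Section~\ref{section:lf} we deduce the principal consequences for
Levi-flat images, and in Section~\ref{section:examples} we show by examples
that the statements are sharp.


\section{Preliminaries} \label{section:prelim}

We fix notation and list the textbook facts that we use. If
$M \subset \C^n$ has real codimension $d$, then
\begin{equation} \label{eq:dim}
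\dim_\C T_p^cM = 2n-d-\dim_\C (T_pM+iT_pM) \geq n-d .
\end{equation}
Equality holds exactly when $T_pM+iT_pM=\C^n$, that is, when $M$ is
\emph{generic} at $p$.

Let $N \subset \C^n$ be a connected generic real-analytic submanifold, and
$f \colon N \to \C^n$ a real-analytic CR map taking $N$ diffeomorphically
onto a submanifold $M$ that is generic at some point. Then $f$ is the
restriction of a holomorphic map $F$ defined near $N$ (see
\cite[Chapter~1]{BER}). Write $J_F=\det F'$ and define a real-analytic
function on $M$ by
\begin{equation}
h = J_F \circ f^{-1} .
\end{equation}
For $p=f(q)$ we have
$F'(q)\C^n = F'(q)(T_qN+iT_qN) = T_pM+iT_pM$, so $M$ is generic at $p$ if
and only if $h(p)\neq 0$. As $M$ is connected and $h \not\equiv 0$, the
open set $\{h\neq 0\}$ is dense. By \eqref{eq:dim}, $\dim_\C T_p^cM$
equals $n-d$ on this set and is larger elsewhere. Hence
\begin{equation} \label{eq:S}
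S = \{ p \in M : h(p)=0 \} .
\end{equation}

An \emph{analytic disc} is a continuous map of the closed unit disc
$\overline{\Delta}$ into $\C^n$ that is holomorphic in $\Delta$. A
\emph{complex subvariety} is a complex analytic subset of some open set in
$\C^n$. Its irreducible components form a locally finite family, and the
regular points of each component form a connected complex manifold that is
dense in the component. Intersecting a subvariety with the zero set of one
holomorphic function lowers the dimension by at most one at each point of
the intersection. See \cite[Chapter~1]{Chirka} for these facts. Finally, a
real-analytic set of dimension $k$ is a countable union of submanifolds of
dimension at most $k$.


\section{Images containing complex varieties and discs} \label{section:discs}

The following statement contains \cite[Theorem~4.1]{LMSSZ}.

\begin{thm} \label{thm:main}
Suppose that a real-analytic CR map $f$ takes a connected generic
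real-analytic submanifold $N \subset \C^n$ diffeomorphically onto a
submanifold $M \subset \C^n$ that is generic at some point. Denote the CR
singular set of $M$ by $S$.
\begin{enumerate}[(i)]
\item \label{item:variety}
Let $L \subset M$ be a complex subvariety. Then $S \cap L$ is locally cut
out of $L$ by one holomorphic function. Thus it is a complex subvariety of
$L$, and $\dim_p (S \cap L) \geq \dim_p L-1$ for all $p \in S \cap L$. If
$L$ has pure dimension $j$, then $S \cap L$ is empty or has dimension $j-1$
or $j$.
\item \label{item:discs}
Let $0 \in T \subset \R^k$, and let
$A \colon T \times \overline{\Delta} \to M$ be continuous. Suppose that
$A(0,\cdot)$ is an analytic disc with $A(0,0) \in S$ and
$A(0,\overline{\Delta}) \not\subset S$. Then $A(t,\Delta)$ meets $S$ for
all $t \in T$ near $0$.
\item \label{item:dim}
Let $L \subset M$ be a complex manifold of dimension $j$, and let
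$p \in S \cap L$. Then $S$ has real dimension at least $2j$ at $p$.
\end{enumerate}
\end{thm}

In \cite{LMSSZ}, part \eqref{item:discs} is stated for $T=[0,\epsilon)$ and
with every $A(t,\cdot)$ holomorphic. In part \eqref{item:variety} there,
``dimension $j$'' has to be read as pure dimension: the proof takes $L$
irreducible, and Example~\ref{ex:product} shows that such a reading is
necessary.

All three parts rest on one lemma.

\begin{lemma} \label{lemma:holo}
If $X$ is a complex manifold and $a \colon X \to \C^n$ is a holomorphic map
with values in $M$, then $u = h \circ a$ is holomorphic.
\end{lemma}

\begin{proof}
Suppose that $u(x) \neq 0$. Then $F$ is invertible near $f^{-1}(a(x))$.
As $f^{-1}$ is continuous, it agrees on $M$ near $a(x)$ with the holomorphic
local inverse $G$ of $F$. So $u = J_F \circ G \circ a$ near $x$. Thus
$\bar\partial u=0$ on $\{u \neq 0\}$ and, as $u$ is smooth, on the closure
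of this set. Outside the closure, $u$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{item:variety}
Fix $p \in L$ and a small ball $B \subset \C^n$ about $p$ in which $L\cap B$
is closed. As $h$ is real-analytic, we may write $h(z)=H(z,\bar z)$ on
$M \cap B$, where $H(z,\bar w)$ is a power series in $z-p$ and
$\bar w-\bar p$ that converges for $z,w \in B$. Let $Y$ be an irreducible
component of $L \cap B$ through $p$, and let $X$ be its regular part. By
Lemma~\ref{lemma:holo}, the function
\begin{equation}
H(z,\bar w)-h(z), \qquad (z,w) \in X \times X,
\end{equation}
is holomorphic in $z$ and antiholomorphic in $w$. It vanishes for $z=w$, so
in local coordinates on $X$ all its Taylor coefficients at a diagonal point
are zero. It therefore vanishes on the connected manifold $X \times X$, and
by continuity on $Y \times Y$. Now put $w=p$. Since the components through
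$p$ cover a neighborhood of $p$ in $L$, we obtain
\begin{equation}
h(z) = H(z,\bar p) \qquad \text{for $z \in L$ near $p$.}
\end{equation}
By \eqref{eq:S}, the holomorphic function $H(\cdot,\bar p)$ cuts $S \cap L$
out of $L$ near $p$.

\eqref{item:discs}
Put $u_t(\zeta) = h(A(t,\zeta))$. By Lemma~\ref{lemma:holo} and
\eqref{eq:S}, the function $u_0$ is holomorphic in $\Delta$, vanishes at
$0$, and is not identically zero. Choose $0<r<1$ so that $u_0$ has no zeros
on the circle $\abs{\zeta}=r$. By the argument principle, $u_0$ has
positive winding number about $0$ along this circle. For $t$ near $0$ we
have $\abs{u_t-u_0}<\abs{u_0}$ on the circle, so $u_t$ has the same winding
number. Hence the continuous function $u_t$ has a zero $\zeta$ inside the
circle, and $A(t,\zeta) \in S$.

\eqref{item:dim}
If $L \subset S$ near $p$, there is nothing to prove. Otherwise, let
$m=\dim_\R M$, and identify an arbitrarily small coordinate neighborhood $W$
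of $p$ in $M$ with $\R^m$ by a diffeomorphism. A small holomorphic
coordinate ball of $L$ centered at $p$ contains a point $p' \notin S$. Its
slice by the complex line through $p$ and $p'$ is an analytic disc
$a \colon \overline{\Delta} \to W$ with $a(0)=p$ that does not lie in $S$.
Apply \eqref{item:discs} to $A(t,\zeta)=a(\zeta)+t$, $t \in \R^m$. We find
that the image of
\begin{equation}
(S \cap W) \times \Delta \to \R^m, \qquad (s,\zeta) \mapsto s-a(\zeta),
\end{equation}
contains a neighborhood of $0$. A smooth image of a manifold of dimension
less than $m$ has measure zero in $\R^m$, so $\dim_\R (S \cap W) \geq m-2$.
Finally, $m-2 \geq 2j$, because
\[
j \leq \dim_\C T^c_{p'}M = n-d < \dim_\C T^c_pM \leq m/2 . \qedhere
\]
\end{proof}


\section{Levi-flat images} \label{section:lf}

We now take $N$ to be a connected open subset of $\R^d \times \C^{n-d}$,
$n>d\geq 2$, with coordinates $(x,\xi)$. Since $f$ is holomorphic in $\xi$,
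it takes the connected components of the slices $\{x=\text{const}\}$ to
complex manifolds of dimension $n-d$, the \emph{leaves} of $M$. We recover
Theorem~5.1 of \cite{LMSSZ}, together with the dimension bound of its
Corollary~5.2 and the codimension two dichotomy of its Corollary~5.3.

\begin{cor}
For such an $N$, let $f$, $M$, and $S$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item \label{lf:zero}
The set $f^{-1}(S)$ is the zero set of a real-analytic function holomorphic
in $\xi$. A leaf $L$ lies in $S$, misses $S$, or meets $S$ in a complex
variety of pure dimension $n-d-1$.
\item \label{lf:near}
In the last case, $S$ meets every leaf that enters a suitable neighborhood
of $L$.
\item \label{lf:dim}
The real dimension of $S$ at each of its points is at least $2(n-d)$.
\item \label{lf:two}
If $d=2$, then $S$ is Levi-flat or complex near each point of a dense open
subset of $S$.
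\end{enumerate}
\end{cor}

\begin{proof}
For \eqref{lf:zero}, use the function $J_F(x,\xi)$ and \eqref{eq:S}. For
\eqref{lf:near}, let $p=f(x_0,\xi_0) \in S \cap L$ and choose a small
$\eta \in \C^{n-d}$ with $f(x_0,\xi_0+\eta) \notin S$.
Theorem~\ref{thm:main}\eqref{item:discs}, applied to
$A(t,\zeta)=f(x_0+t,\xi_0+\zeta\eta)$, shows that $S$ meets all leaves
through some neighborhood of $p$ in $M$. Their union is an open set
containing $L$. Part \eqref{lf:dim} is
Theorem~\ref{thm:main}\eqref{item:dim} for a leaf.

For \eqref{lf:two}, note that near each point of a dense open subset, $S$ is
a real-analytic CR submanifold on which $x \circ f^{-1}$ has constant rank
$r \leq 2$. The fibers of this map foliate $S$ locally. They are smooth,
and by \eqref{lf:zero} they are complex varieties, so they are complex
manifolds, say of dimension $e$. As $\dim_\R S=2e+r$, the CR dimension $c$
of $S$ satisfies $e \leq c \leq e+r/2$. If $c=e$, then $S$ is Levi-flat.
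If not, then $r=2$ and $\dim_\R S=2c$, so $S$ is complex.
\end{proof}


\section{Examples} \label{section:examples}

Both examples are quadrics from the classification in \cite{GL},
parametrized in the manner of \cite[Proposition~8.1]{LMSSZ}. We use
coordinates $(z,w) \in \C^{n-1} \times \C$, $n \geq 3$, and
$(x_1,x_2,\xi) \in N = \R^2 \times \C^{n-2}$.

\begin{example}
The submanifold $w=z_1\bar z_2$ is the image of $N$ under
\begin{equation}
F(x_1,x_2,\xi) =
\bigl(\xi_1,\ x_1+ix_2,\ \xi_2,\dots,\xi_{n-2},\ \xi_1(x_1-ix_2)\bigr).
\end{equation}
Here $h=\pm 2iz_1$, so $S=\{z_1=w=0\}$ has real dimension $2(n-2)$. It
meets the leaves, which have dimension $j=n-2$. The bound $2j$ in
Theorem~\ref{thm:main}\eqref{item:dim} is thus attained for every
$j \geq 1$. Note also that $f^{-1}$ takes the $z_2$-axis onto the totally
real plane $\{\xi=0\}$. So Lemma~\ref{lemma:holo} would be false with
$f^{-1}$ in place of $h$.
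\end{example}

\begin{example} \label{ex:product}
The submanifold $w=\abs{z_1}^2$ is the image of $N$ under
\begin{equation}
F(x_1,x_2,\xi) = (x_1+ix_2,\ \xi,\ x_1^2+x_2^2).
\end{equation}
Again $h=\pm 2iz_1$, but now $S=\{z_1=w=0\}$ is a leaf and misses all other
leaves. Hence the hypothesis $A(0,\overline{\Delta}) \not\subset S$ in
Theorem~\ref{thm:main}\eqref{item:discs} cannot be dropped. Moreover, the
variety $L=\{0\} \cup \{z_1=w=1\}$ has dimension $n-2$ and meets $S$ only at
the origin. Taking $n \geq 4$, we see that the last sentence of
Theorem~\ref{thm:main}\eqref{item:variety} requires pure dimension.
\end{example}


\end{document}
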